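\documentclass[11pt]{amsart}
\usepackage{amssymb,mathtools}
\usepackage[margin=1.25in]{geometry}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\cG}{\mathcal G}
\newcommand{\cB}{\mathcal B}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\DeclareMathOperator{\Span}{span}
\DeclareMathOperator{\Spec}{Spec}

\title{Dimension counts and the Lookup Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gaetz and Gao recently proved the \emph{Lookup Conjecture} of Boe--Graham on rational smoothness of Schubert varieties. Their main theorem reduces the conjecture, for any crystallographic Coxeter group, to reflection subgroups of rank three. We give a short proof of this theorem which uses neither the nil-Hecke ring nor the Cohen--Macaulay property of Schubert varieties. All the required comparisons of Bruhat graph degrees come from one dimension count for fixed loci of subtori. We also check the finite Weyl groups of rank three by hand, so that the original conjecture follows without appeal to earlier verifications.
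\end{abstract}

\maketitle

\section{Introduction}

\subsection{The Lookup Conjecture}
Let $W$ be a Coxeter group with reflections $T$, length function $\ell$, and Bruhat order $\le$. Its \emph{Bruhat graph} has an edge $x\to tx$ whenever $t\in T$ and $x<tx$. Denote by $\Gamma_w$ the subgraph induced on $[e,w]$, and by $d_w(x)$ the total degree of $x$ in $\Gamma_w$. Deodhar's inequality \cite{Deodhar,Carrell,DyerNil} states that $d_w(x)\ge\ell(w)$, and we call $x$ \emph{tight} when equality holds.

When $W$ is the Weyl group of a Kac--Moody group, the Carrell--Peterson criterion \cite{Carrell}, \cite[Thm.~12.2.14]{Kumar} says that the Schubert variety $X_w$ is rationally smooth at $x$ exactly when every element of $[x,w]$ is tight. Boe and Graham predicted that far fewer elements need to be inspected. Call $x$ a \emph{lookup point} of $\Gamma_w$ if $x$ is tight and so is every $y$ with $x\to y\le w$.

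\begin{conjecture}[Lookup Conjecture \cite{BG}]\label{conj:lookup}
Let $w$ belong to a finite Weyl group. If $x$ is a lookup point of $\Gamma_w$, then every element of $[x,w]$ is tight.
\end{conjecture}

The assertion makes sense in any Coxeter group $W$, and we say that the Lookup Conjecture \emph{holds in $W$} if it is true for all $w\in W$. Our purpose is to give a simpler proof of the following theorem.

\begin{theorem}[Gaetz--Gao \cite{GG}]\label{thm:main}
The Lookup Conjecture holds in a crystallographic Coxeter group $W$ provided that it holds in each reflection subgroup of $W$ whose intrinsic rank is three.
\end{theorem}

For finite Weyl groups the hypothesis was verified in \cite{BG}. We check it directly in Lemma~\ref{lem:rank-three}.

\begin{corollary}[\cite{GG}]\label{cor:finite}
Conjecture~\ref{conj:lookup} is true.
\end{corollary}

Type $\widetilde A_2$ was settled by Graham--Li \cite{GL} for spiral elements and by Boe--Graham \cite{BGAffine} for all other elements. Like Gaetz and Gao, we quote this case to obtain the next corollary.

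\begin{corollary}[\cite{GG}]\label{cor:affine}
The Lookup Conjecture holds in the affine Weyl groups $\widetilde A_n$.
\end{corollary}

\subsection{Comparison with the proof of Gaetz--Gao}
We keep the strategy of \cite{GG}: restrict to a three-dimensional space of roots, apply induction to the components of the resulting slice, and use connectedness in codimension one to show that only one component passes through $x$. In \cite{GG} this is carried out with two separate tools. Residues in the nil-Hecke ring compare degrees along edges and distinguish adjacent components \cite[\S3]{GG}. The Cohen--Macaulay property of $X_w$, with Hartshorne's theorem, gives purity and connectedness \cite[\S4]{GG}.

Our main observation is that purity makes the nil-Hecke ring unnecessary. At a tight vertex, the degree in a slice equals the dimension of any component through that vertex. The two ends of an edge lie in a common component, so their degrees in the slice agree when both are tight (Corollary~\ref{cor:balance}). This fact and a count of edges suffice to distinguish adjacent components (Proposition~\ref{prop:separation}).

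The geometry also becomes shorter. Krull's height theorem and Grothendieck's connectedness theorem give purity and connectedness for every irreducible torus-stable subvariety, with no information about its singularities. The closure relations in a slice follow from Deodhar's inequality, which is reproved along the way. The nil-Hecke propositions of \cite{GG} are valid for noncrystallographic groups as well. Our substitutes are not proved in that generality, which Theorem~\ref{thm:main} does not require.

\subsection*{Outline}
Section~\ref{sec:prelim} lists the standard facts that we use. Section~\ref{sec:degrees} contains the dimension count, and Section~\ref{sec:slices} applies it to the components of a slice. Theorem~\ref{thm:main} and its corollaries are proved in Section~\ref{sec:proof}.

\section{Preliminaries}\label{sec:prelim}

Our general references are \cite{BB} for Coxeter groups and \cite{Kumar} for Kac--Moody groups.

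\subsection{Root systems}
A Coxeter system $(W,S)$ of finite rank is \emph{crystallographic} if the product of any two distinct simple reflections has order $2,3,4,6$, or $\infty$. It is then the Weyl group of a complex Kac--Moody group $\cG$, with Borel subgroup $\cB$ and maximal torus $\cT$. Let $V$ be the real span of the character lattice of $\cT$. By a \emph{root} we always mean a real root. The reflections of $W$ are the maps $s_\alpha(\lambda)=\lambda-\langle\lambda,\alpha^\vee\rangle\alpha$ of $V$, one for each positive root $\alpha$. The simple roots are linearly independent. Any two distinct positive roots are linearly independent, and so are their coroots. We give the edge $x\to s_\alpha x$ the \emph{label} $\alpha$.

\subsection{Reflection subgroups}
A \emph{reflection subgroup} is a subgroup $H\le W$ generated by reflections. Its roots are the $\alpha$ with $s_\alpha\in H$.

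\begin{proposition}[\cite{DeodharSub,DyerSub,DyerGraph}]\label{prop:dyer}
A reflection subgroup $H$ is a Coxeter group with reflections $H\cap T$. For a positive root $\beta$ of $H$, the reflection $s_\beta$ is simple in $H$ exactly when it keeps all other positive roots of $H$ positive. Each coset $Hx$ has an element $x_0$ such that $h\mapsto hx_0$ is an isomorphism from the directed Bruhat graph of $H$ to the subgraph induced on $Hx$.
\end{proposition}

The number of simple reflections of $H$ is its \emph{intrinsic rank}. By the last assertion, the Coxeter structure of $H$ is the same whether it is computed in $W$ or in an intermediate reflection subgroup. If $H$ has finite rank, it is again crystallographic. Indeed, for distinct positive roots $\alpha,\beta$, the product $s_\alpha s_\beta$ preserves $\Z\alpha+\Z\beta$ and acts trivially on $V/\Span\{\alpha,\beta\}$, so its order is $2,3,4,6$, or $\infty$.

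A \emph{root subspace} is a subspace $U\subseteq V$ spanned by roots, and a \emph{$U$-edge} is an edge with label in $U$. Let $H_U$ be generated by the $s_\alpha$ with $\alpha\in U$. It acts trivially on $V/U$, so it contains no other reflections. Write $x\le_Uy$ if there is a directed path of $U$-edges from $x$ to $y$, and let $\ell_U(x)$ count the $U$-edges ending at $x$. On each coset $H_Ux$, Proposition~\ref{prop:dyer} identifies $\le_U$ and $\ell_U$ with the Bruhat order and length function of $H_U$. In particular, $\le_U$ is graded by $\ell_U$, and each interval of length two has exactly two middle elements \cite[Lem.~2.7.3]{BB}.

The next lemma is essentially due to Dyer \cite[\S3]{DyerGraph}.

\begin{lemma}\label{lem:diamond}
Suppose $g_0\to g_1\to g$ and $g_0\to g_2\to g$ with $g_1\ne g_2$. Let $P$ be the plane spanned by the labels of $g_1\to g$ and $g_2\to g$. Then $s_\gamma g$ is adjacent to $g_0$ for every root $\gamma\in P$.
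\end{lemma}
\begin{proof}
Let $\alpha_i$ and $\beta_i$ label $g_0\to g_i$ and $g_i\to g$. Then $s_{\beta_2}s_{\beta_1}=s_{\alpha_2}s_{\alpha_1}$. For distinct positive roots $\alpha,\beta$, the formula
\[
(1-s_\alpha s_\beta)\lambda=\langle\lambda,\alpha^\vee\rangle\alpha+\langle\lambda,\beta^\vee\rangle s_\alpha\beta
\]
shows that $1-s_\alpha s_\beta$ has image $\Span\{\alpha,\beta\}$. Hence $\alpha_1\in P$.

Among any three positive roots in $P$, one is a positive combination of the other two, and its reflection cannot keep both of them positive. So $H_P$ has only two simple reflections. In a dihedral group a product of three reflections is a reflection, and $s_\gamma g=s_\gamma s_{\beta_1}s_{\alpha_1}g_0$.
\end{proof}

\subsection{Schubert varieties and their slices}
Write $\Omega_x=\cB x\cB/\cB$, let $\cU_\beta$ be the root subgroup of $\beta$, and identify $x\in W$ with the point $x\cB$. We need three standard facts about $X_w=\overline{\Omega_w}$; see \cite[Ch.~7 and \S12.1]{Kumar} and \cite[\S7]{FW}.
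\begin{enumerate}
\item[(S1)] $X_w$ is an irreducible projective variety of dimension $\ell(w)$, and is the disjoint union of the $\Omega_x$ with $x\le w$. If $\beta_1,\dots,\beta_k$ label the edges ending at $x$, then $(u_1,\dots,u_k)\mapsto u_1\cdots u_kx\cB$ is a $\cT$-equivariant isomorphism $\cU_{\beta_1}\times\dots\times\cU_{\beta_k}\to\Omega_x$.
\item[(S2)] The $\cT$-fixed points of $X_w$ are the vertices of $\Gamma_w$, and its closed irreducible $\cT$-stable curves correspond to the edges. The curve of $s_\beta x\to x$ is the closure of $\cU_\beta x\cB$. It consists of the two endpoints and one orbit with stabilizer $\ker\beta$.
\item[(S3)] Each $x\le w$ has a $\cT$-stable affine open neighborhood in $X_w$ that is contracted to $x$ by a cocharacter of $\cT$.
\end{enumerate}

For a closed $\cT$-stable subset $X\subseteq X_w$, let $\Gamma(X)\subseteq\Gamma_w$ be the graph of fixed points and curves contained in $X$. Let $L_X(x)$ be the set of labels of its edges at $x$, in either direction. For a root subspace $U$, put
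\[
d_X(x)=|L_X(x)|,\qquad d_X^U(x)=|L_X(x)\cap U|.
\]
Let $\cT_U\subseteq\cT$ be the subtorus on which exactly the characters lying in $U$ are trivial. The \emph{slice} $X^U$ is the set of $\cT_U$-fixed points of $X$. The edges of $\Gamma(X^U)$ are the $U$-edges of $\Gamma(X)$. Since $\cT$ is connected, the irreducible components of $X^U$ are $\cT$-stable.

Finally, we use the following form of Grothendieck's connectedness theorem.

\begin{theorem}[{\cite[Exp.~XIII, Thm.~2.1]{SGA2}; see also \cite[\S19.2]{BS}}]\label{thm:connected}
Let $R$ be a Noetherian local ring of dimension $m$ whose completion is a domain. If the zero set in $\Spec R$ of $r$ nonunits is the union of two proper closed subsets, then their intersection has dimension at least $m-r-1$.
\end{theorem}

\section{Degree comparisons from dimension counts}\label{sec:degrees}

In this section $X$ is any irreducible closed $\cT$-stable subvariety of $X_w$, and $x$ is a vertex of $\Gamma(X)$. Let $Z=\Spec A$ be the intersection of $X$ with the neighborhood in (S3). The cocharacter gives the domain $A$ a grading $A=\bigoplus_{i\ge0}A_i$ in which $A_0=\C$ and $A_{>0}$ is the ideal of $x$.

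The following construction goes back to Carrell--Peterson \cite{Carrell} and Brion \cite[Thm.~17]{Brion}; see also \cite[Lem.~3.4]{FW}.

\begin{lemma}\label{lem:equations}
There are functions $f_\alpha\in A_{>0}$, indexed by $\alpha\in L_X(x)$, such that $Z\cap X^U$ is the zero set of $\{f_\alpha\mid\alpha\notin U\}$ for every root subspace $U$. Moreover,
\begin{equation}\label{eq:deodhar}
d_X(x)\ge\dim X.
\end{equation}
\end{lemma}
\begin{proof}
Choose a $\cT$-eigenvector $f_\alpha\in A_{>0}$ that is not identically zero on the curve through $x$ labeled $\alpha$. Its weight is a multiple of $\alpha$ by (S2), and is nonzero because its degree is positive.

Let $Z'$ be the zero set of all the $f_\alpha$. If $Z'\ne\{x\}$, then $\cT$ has a fixed point on the projective variety $(Z'\setminus\{x\})/\C^*$ by Borel's theorem. This gives a $\cT$-stable curve through $x$ in $Z'$, contrary to the choice of the $f_\alpha$. So $Z'=\{x\}$, and the map $f=(f_\alpha)\colon Z\to\C^{d_X(x)}$ is finite by the graded Nakayama lemma. This proves \eqref{eq:deodhar}.

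If $f_\alpha(p)=0$ for all $\alpha\notin U$, then $f$ is constant on the connected orbit $\cT_Up$, which is therefore a point. Conversely, for $\alpha\notin U$ the weight of $f_\alpha$ is nontrivial on $\cT_U$, so $f_\alpha$ vanishes on $Z\cap X^U$.
\end{proof}

Say that $x$ is \emph{tight in $X$} if $d_X(x)=\dim X$. For $X=X_w$ this agrees with the earlier definition, and in that case the next proposition corresponds to \cite[Prop.~4.1]{GG}.

\begin{proposition}\label{prop:purity}
Suppose $x$ is tight in $X$. Let $U$ be a root subspace and put $D=d_X^U(x)$.
\begin{enumerate}
\item[(a)] Every irreducible component $Y$ of $X^U$ through $x$ has $\dim Y=D$ and $L_Y(x)=L_X(x)\cap U$. In particular, $x$ is tight in $Y$.
\item[(b)] If there is more than one such component, then some two of them have an intersection of dimension $D-1$ at $x$.
\end{enumerate}
\end{proposition}
\begin{proof}
By Lemma~\ref{lem:equations}, $X^U$ is cut out near $x$ by $\dim X-D$ equations. Krull's height theorem, inequality \eqref{eq:deodhar} for $Y$, and the inclusion $L_Y(x)\subseteq L_X(x)\cap U$ give
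\[
D\le\dim Y\le d_Y(x)\le D.
\]
This proves (a). The completion of $A$ at $x$ is $\prod_iA_i$, which is a domain, as one sees from terms of lowest degree. For (b), apply Theorem~\ref{thm:connected} to one component and the union of the others.
\end{proof}

\begin{corollary}\label{cor:balance}
If $x\to y$ is a $U$-edge of $\Gamma(X)$ and both $x$ and $y$ are tight in $X$, then $d_X^U(x)=d_X^U(y)$.
\end{corollary}
\begin{proof}
The curve of this edge lies in a component of $X^U$. By Proposition~\ref{prop:purity}(a), both numbers equal the dimension of that component.
\end{proof}

\section{Components of slices}\label{sec:slices}

Fix $w\in W$ and a root subspace $U$. For $v\le w$, put $C_v=\Omega_v\cap X_w^U$ and $Y_v=\overline{C_v}$. We first identify the graph of $Y_v$; compare \cite{BilleyBraden} in finite type and \cite[\S4]{GG} in general.

\begin{lemma}\label{lem:cells}
The variety $Y_v$ is irreducible of dimension $\ell_U(v)$, and is the union of the $C_g$ with $g\le_Uv$. Its graph $\Gamma(Y_v)$ is the subgraph of the Bruhat graph induced on these $g$.
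\end{lemma}
\begin{proof}
The group generated by $\cT$ and the $\cU_\beta$ for positive $\beta\in U$ lies in $\cB$ and centralizes $\cT_U$, so it preserves every $C_g$. By (S1), $C_g$ is a single orbit of this group and an affine space of dimension $\ell_U(g)$. Hence $Y_v$ is irreducible of dimension $\ell_U(v)$, and is the union of the $C_g$ over its vertices $g$.

If $g$ is a vertex of $\Gamma(Y_v)$, then $Y_v\supseteq\overline{C_g}$ contains the curve of every $U$-edge ending at $g$. So $\Gamma(Y_v)$ contains all $g\le_Uv$. It also contains all edges between them, since edges within the coset $H_Uv$ are $U$-edges.

Conversely, let $g\ne v$ be a vertex. Then $C_g$ lies in the boundary of $C_v$, so $\ell_U(g)<\dim Y_v\le d_{Y_v}(g)$ by \eqref{eq:deodhar}. All edges of $\Gamma(Y_v)$ are $U$-edges, so one of them must begin at $g$. A maximal directed path from $g$ in $\Gamma(Y_v)$ can therefore end only at $v$, and $g\le_Uv$.
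\end{proof}

Thus each irreducible component of $X_w^U$ is some $Y_v$. By Proposition~\ref{prop:dyer}, $\Gamma(Y_v)$ is the Bruhat graph below an element of $H_U$ of intrinsic length $\dim Y_v$.

The next statement takes the place of \cite[Prop.~3.7]{GG}. Both proofs work with intervals of length two, but ours only counts edges.

\begin{proposition}\label{prop:separation}
Let $x\le_Uh$, and let $v,v'\le w$ be distinct elements covering $h$ in $\le_U$. Suppose that every $g$ with $x\le_Ug\le_Uh$ is tight in both $Y=Y_v$ and $Y'=Y_{v'}$. Then $L_Y(g)\ne L_{Y'}(g)$ for some such $g$ which equals $x$ or covers $x$ in $\le_U$.
\end{proposition}
\begin{proof}
The label of $h\to v$ belongs to $L_Y(h)$ but not to $L_{Y'}(h)$. So we may choose a $\le_U$-minimal $g$ with $x\le_Ug\le_Uh$ and $L_Y(g)\ne L_{Y'}(g)$. These two sets have $\ell_U(h)+1$ elements each. Both contain $L=L_{Y_h}(g)$, which has at least $\ell_U(h)$ elements by \eqref{eq:deodhar}. Therefore
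\[
L_Y(g)=L\sqcup\{\gamma\},\qquad L_{Y'}(g)=L\sqcup\{\gamma'\},\qquad\gamma\ne\gamma'.
\]

Suppose that $\ell_U(g)\ge\ell_U(x)+2$. Choose $g_0$ with $x\le_Ug_0\le_Ug$ and $\ell_U(g_0)=\ell_U(g)-2$. Let $g_1,g_2$ be the two elements between $g_0$ and $g$, and let $\beta_i\in L$ label $g_i\to g$. For the plane $Q=\Span\{\beta_i,\gamma\}$, Corollary~\ref{cor:balance} in $Y$ and in $Y'$, together with the minimality of $g$, gives
\[
d_Y^Q(g)=d_Y^Q(g_i)=d_{Y'}^Q(g_i)=d_{Y'}^Q(g).
\]
Since $\gamma\in Q$, this forces $\gamma'\in Q$, so $Q=\Span\{\gamma,\gamma'\}$. This holds for $i=1,2$, and hence $\Span\{\beta_1,\beta_2\}=\Span\{\gamma,\gamma'\}$.

By Lemma~\ref{lem:diamond}, $s_\gamma g$ is adjacent to $g_0$. Both $\Gamma(Y)$ and $\Gamma(Y')$ are induced subgraphs, and $s_\gamma g$ is a vertex of the first but not of the second. Thus $L_Y(g_0)\ne L_{Y'}(g_0)$, contradicting the minimality of $g$.
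\end{proof}

\section{Proof of the Lookup Conjecture}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We prove the conjecture for every element $w$ of every reflection subgroup $K\le W$, by induction on the intrinsic length $N$ of $w$. We may replace $K$ by the subgroup generated by those of its simple reflections that occur in a reduced word for $w$. If $K$ now has rank at most two, then $\Gamma_w$ is a point or the complete bipartite graph with $N$ vertices on each side, so all vertices are tight. Rank three is the hypothesis. We therefore assume that $K$ has rank at least four, and work with the roots and flag variety of a Kac--Moody group whose Weyl group is $K$.

Put $X=X_w$ and let $x$ be a lookup point of $\Gamma_w$.

\smallskip
\noindent\emph{Claim. If $U$ is a root subspace with $\dim U\le3$, then exactly one component $Y$ of $X^U$ contains $x$, and every vertex $g\ge_Ux$ of $\Gamma(Y)$ is tight in $Y$.}
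\smallskip

Let $Y$ be any component through $x$. Some simple root lies outside $U$, and it labels an edge of $\Gamma_w$ at $e$. So $X^U\ne X$ and $\dim Y<N$. The vertex $x$ and its upward neighbors in $\Gamma(Y)$ are tight in $X$, hence tight in $Y$ by Proposition~\ref{prop:purity}(a). By Lemma~\ref{lem:cells} and the induction hypothesis in $H_U$, every vertex $g\ge_Ux$ of $\Gamma(Y)$ is tight in $Y$.

Suppose several components contain $x$. By Proposition~\ref{prop:purity}, they have a common dimension $D$, and two of them, say $Y_v$ and $Y_{v'}$, meet in dimension $D-1$ at $x$. Their intersection is the union of the $Y_h$ with $h\le_Uv,v'$. So some $h\ge_Ux$ is covered in $\le_U$ by both $v$ and $v'$. Proposition~\ref{prop:separation} now gives a common vertex $g$, equal to $x$ or to an upward neighbor of $x$, with $L_{Y_v}(g)\ne L_{Y_{v'}}(g)$. But $g$ is tight in $X$, so both sets equal $L_X(g)\cap U$ by Proposition~\ref{prop:purity}(a). This contradiction proves the claim.

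Now let $x\to y\to z\le w$, with labels $\alpha$ and $\beta$. Let $P$ be a two-dimensional root subspace containing $\beta$, and let $Y$ be given by the claim for $U=P+\R\alpha$. Since $x\le_Uy\le_Uz$, Lemma~\ref{lem:cells} shows that any component of $X^U$ through $y$ or $z$ contains $x$, and so equals $Y$. Thus $\Gamma(Y)$ contains all $U$-edges of $\Gamma_w$ at $y$ and at $z$. Both vertices are tight in $Y$, so Corollary~\ref{cor:balance} gives
\[
d_X^P(y)=d_Y^P(y)=d_Y^P(z)=d_X^P(z).
\]
Each positive root other than $\beta$ lies in exactly one such plane $P$. Therefore
\[
d_w(z)-1=\sum_P\bigl(d_X^P(z)-1\bigr)=\sum_P\bigl(d_X^P(y)-1\bigr)=d_w(y)-1=N-1,
\]
and $z$ is tight. We have shown that every upward neighbor $y$ of a lookup point is a lookup point. Every element of $[x,w]$ is reached from $x$ by a directed path in $\Gamma_w$, so all of them are tight.
\end{proof}

\subsection{Finite and affine groups}
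It remains to treat rank three. The passage to double cosets below is the ``Simple Move'' of Boe--Graham \cite{BG,BGAffine}.

\begin{lemma}\label{lem:rank-three}
The Lookup Conjecture holds in reducible Coxeter groups of rank three, and in types $A_3$ and $B_3$.
\end{lemma}
\begin{proof}
In the reducible case $\Gamma_w$ is a product of graphs from rank at most two, so every vertex is tight. Suppose the conjecture fails for some $w$ in type $A_3$ or $B_3$. Then $w$ is neither $e$ nor the longest element $w_0$, and $\Gamma_w$ has a path $x\to y\to z$ in which $x$ is a lookup point, $y$ is tight but not a lookup point, and $z$ is not tight.

Let $I$ and $J$ be the left and right descent sets of $w$. Left multiplication by $s\in I$ is an automorphism of the undirected graph $\Gamma_w$ which reverses only the edges $\{g,sg\}$, and similarly on the right. Hence being tight, and being a lookup point, depend only on the double coset $W_IgW_J$. Replace $x,y,z$ by the longest elements of their three distinct double cosets. They now have left descents containing $I$ and right descents containing $J$, and $x<y<z$ by the lifting property. Every element of $[e,w]$ of length at least $\ell(w)-2$ is tight, since intervals of length two have two middle elements. So
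\[
1\le\ell(x)<\ell(y)<\ell(z)\le\ell(w)-3.
\]
This rules out $A_3$, where $\ell(w_0)=6$.

In $B_3$, number the generators so that $(s_1s_2)^3=(s_2s_3)^4=e$. Here $w_0$ is central of length $9$. The element $u=w_0w\ne e$ has descent sets $S\setminus I$ and $S\setminus J$, and $\ell(x)+2\le\ell(z)\le6-\ell(u)$. Four cases are immediately impossible.
\begin{itemize}
\item If $u=s_1$, then $I=\{s_2,s_3\}$, so $\ell(x)\ge4$.
\item If $u=s_3$, then $I=J=\{s_1,s_2\}$ and $\ell(y)=4$. So $y=s_1s_2s_1s_3$, which lacks the right descent $s_2$.
\item If $\ell(u)=2$ and $u\ne s_1s_3$, then $I\cup J=S$, so $\ell(x)\ge3$.
\item If $\ell(u)=3$, then $x,y,z$ have lengths $1,2,3$ and $I=J=\{x\}$. So $u$ has two descents on each side, which forces $u=s_1s_2s_1$ and $x=s_3$. Then $y=s_1s_3$ and $z=s_3s_2s_3$, and $y\not<z$.
\end{itemize}

In the remaining cases $(u,x)$ is $(s_2,s_1s_3)$ or $(s_1s_3,s_2)$. In both, $x\in W_I$, so $e$ is a lookup point and $s_2$ is tight. Suppose that $t$ is one of the nine reflections and $ts_2\not\le w$. Then $r=w_0ts_2\not\ge u$, so the reduced words of $r$ omit a letter of $u$. As $r$ has odd length, it is a reflection in a standard parabolic subgroup of rank two. Also $rs_2=w_0t$ has order two, so $r\ne s_2$ and $r$ commutes with $s_2$. This forces $r=s_3s_2s_3$ and $u=s_1s_3$. Hence $d_w(s_2)=9$ if $u=s_2$, and $d_w(s_2)\ge8$ if $u=s_1s_3$. Either way $d_w(s_2)>\ell(w)$, a contradiction.
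\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:finite}]
A finite crystallographic Coxeter group of rank three is reducible or of type $A_3$ or $B_3$. Apply Lemma~\ref{lem:rank-three} and Theorem~\ref{thm:main}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:affine}]
Every irreducible factor of a reflection subgroup of $\widetilde A_n$ has finite or affine type $A$ \cite{DL}. The only case of rank three not covered by Lemma~\ref{lem:rank-three} is thus $\widetilde A_2$, where the conjecture holds by \cite{GL,BGAffine}. Apply Theorem~\ref{thm:main}.
\end{proof}

\end{document}
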